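\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem{remk}[thm]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Nt}{\widetilde{N}}

\begin{document}

\title[A short proof of the Hsia--Li--Sun theorem]{A Short Proof of the Hsia--Li--Sun Theorem on Diagonal Equations and Conflict-Avoiding Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The construction of optimal conflict-avoiding codes of prime length and weight $3$ leads to the equation $g^2X^\ell+gY^\ell+1=0$ over a finite field $\ff_q$. Hsia, Li and Sun proved that it is solvable for some generator $g$ of $\ff_q^\times$ once $q$ reaches an explicit bound depending on $\ell$. We give a short proof with the same bound, using only the orthogonality of characters. The sum over all generators is replaced by a sum against a complex weight built from one character for each prime divisor of $\ell$. The bound then comes from counting the nonzero terms in a single identity.
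\end{abstract}

\maketitle

\section{Introduction}

Conflict-avoiding codes schedule the transmissions of users who share a collision channel and receive no feedback. A \emph{conflict-avoiding code} (CAC) of length $n$ and weight $3$ is a family of $3$-subsets of $\zz/n\zz$, called \emph{codewords}, such that no nonzero residue occurs as a difference in two of them. It is \emph{optimal} if no such family is larger.

Let $p>3$ be a prime, let $o_p(2)$ be the order of $2$ modulo $p$, and put
\[
H=\langle-1,2\rangle\subseteq\ff_p^\times,\qquad \ell_0=[\ff_p^\times:H].
\]
For codes of length $p$, the difficult case is $4\nmid o_p(2)$. Here Fu, Lo and Shum \cite{FLS} gave an upper bound for the size of a CAC, and a construction that attains it when enough disjoint triples of cosets of $H$ contain solutions of $a+b+c=0$. Such triples would be supplied by a conjecture of Ma, Zhao and Shen, which we state in the form found by Hsia, Li and Sun \cite{HLS1}.

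\begin{conj}[\cite{MZS}]
If $\ell_0\ge3$, then $g^2X^{\ell_0}+gY^{\ell_0}+1$ has a zero in $\ff_p^2$ for some primitive root $g$ modulo $p$.
\end{conj}

The case where $\ell_0$ is an odd prime is proved in \cite{HLS2} by means of cyclotomic numbers, and the density of the corresponding lengths is determined under GRH in \cite{KMPS}. For arbitrary exponents, Hsia, Li and Sun studied the equation
\begin{equation}\label{eq:main}
g^2X^\ell+gY^\ell+1=0
\end{equation}
over any finite field. The purpose of this note is to give a simpler proof of their main theorem \cite[Theorem~4.1]{HLS1}. Write $\omega(\ell)$ for the number of primes dividing $\ell$, and set $\delta=1$ if $4\mid\ell$ and $\delta=0$ otherwise.

\begin{thmA}[= Theorem~\ref{thm:main}]\label{thm:A}
Let $q$ be a prime power and $\ell$ a positive divisor of $q-1$ such that
\begin{equation}\label{eq:bound}
q\ge\bigl(2^{\omega(\ell)}(\ell-3-\delta)+2\bigr)^2-2 .
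\end{equation}
Then Equation~\eqref{eq:main} has a solution in $\ff_q^2$ for some generator $g$ of $\ff_q^\times$.
\end{thmA}

The proof in \cite{HLS1}, which is the only earlier one we know, adds up the numbers of solutions over all generators $g$. This attaches a Ramanujan sum to each Jacobi sum in the point count. The Ramanujan sums are evaluated by H\"older's formula, the pairs of characters are partitioned according to the divisors of $\ell$, and the parts are counted and recombined with M\"obius and Euler factors. Vinogradov's formula for the indicator function of the generators, the usual tool in such problems, leads to the same coefficients.

Our observation is that an existence proof does not need the indicator function, or even a nonnegative weight. We fix a character $\chi$ of order $\ell$ and use
\[
w(a)=\prod_{r\mid\ell,\ r\text{ prime}}\bigl(1-\chi(a)^{\ell/r}\bigr).
\]
This function visibly vanishes unless $\chi(a)$ has order $\ell$, and it expands into $2^{\omega(\ell)}$ characters with coefficients $\pm1$. The mean of the point count against $w$ turns out to be $q+1$ plus exactly $2^{\omega(\ell)}(\ell-3-\delta)+2$ terms of absolute value $\sqrt q$, and Theorem~\ref{thm:A} follows. Ramanujan sums, the M\"obius and Euler functions and the partition all disappear. There are also no degenerate Jacobi sums to evaluate and no small exponents to treat separately.

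\begin{remk}
As in \cite{HLS1}, we start from Weil's count of points on a diagonal curve \cite{Weil} and gain by letting $g$ vary. The product $\prod_{r\mid\ell}(1-T^{\ell/r})$ is familiar from the study of vanishing sums of roots of unity and of tilings. There it gives the ``cuboid'' test for divisibility by a cyclotomic polynomial, which goes back to the theorem of de Bruijn, R\'edei and Schoenberg; see \cite{Ste}, \cite[Section~3]{KMSV} and \cite[Section~5]{LL}. Our contribution is to apply this product to the point count. No result of these papers is assumed below.
\end{remk}

Theorem~\ref{thm:A} has the following consequence for codes, also due to Hsia, Li and Sun.

\begin{corA}\label{cor:B}
Let $p>3$ be a prime with $4\nmid o_p(2)$, and suppose that \eqref{eq:bound} holds for $(q,\ell)=(p,\ell_0)$. Then an optimal CAC of length $p$ and weight $3$ has
\[
\frac{p-1-2\ell_0}{4}+\left\lfloor\frac{\ell_0}{3}\right\rfloor
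\]
codewords.
\end{corA}

Section~\ref{sec:prelim} derives the classical point count and Section~\ref{sec:key} records two properties of $w$. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:A}, and then observe that the same identity gives a better bound when $\ell=6$ or $\ell\ge5$ is prime. Corollary~\ref{cor:B} is deduced in Section~\ref{sec:cac}.

\section{Preliminaries}\label{sec:prelim}

Fix a positive divisor $\ell$ of $q-1$. For $a\in\ff_q^\times$, let $\Nt_a$ be the number of $\ff_q$-rational points on the projective curve
\[
a^2X^\ell+aY^\ell+Z^\ell=0 .
\]

\begin{lem}\label{lem:affine}
If $\Nt_g\ne0$, then Equation~\eqref{eq:main} has a solution in $\ff_q^2$.
\end{lem}

\begin{proof}
Let $(x:y:z)$ be a rational point. If $z\neq0$, take $(x/z,y/z)$. If $z=0$, then $y\ne0$ and $g(x/y)^\ell+1=0$, so take $(0,x/y)$.
\end{proof}

Fix a character $\chi$ of $\ff_q^\times$ of order $\ell$ and a nontrivial additive character $\psi$ of $\ff_q$. In Sections~\ref{sec:prelim}--\ref{sec:proof} the indices $i,j,k$ run over $\zz/\ell\zz$. Put
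\[
G_0=0,\qquad G_j=\sum_{u\in\ff_q^\times}\chi^j(u)\psi(u)\quad(j\ne0).
\]
For $j\neq0$ the Gauss sum $G_j$ has absolute value $\sqrt q$, since
\[
|G_j|^2=\sum_{t\neq0}\chi^j(t)\sum_{u\ne0}\psi\bigl((t-1)u\bigr)=q-\sum_{t\ne0}\chi^j(t)=q .
\]
The next formula is classical \cite{Weil}. We include its proof.

\begin{lem}\label{lem:count}
For every $a\in\ff_q^\times$,
\[
\Nt_a=q+1+\frac1q\sum_{i,k}G_k\,G_i\,G_{-i-k}\,\chi^{k-i}(a).
\]
In particular, $\Nt_a$ depends only on $\chi(a)$.
\end{lem}

\begin{proof}
An element $u\neq0$ has $1+\sum_{j\ne0}\chi^j(u)$ $\ell$-th roots in $\ff_q$, and $0$ has one. As $\sum_{u\in\ff_q}\psi(u)=0$, we get $\sum_{x\in\ff_q}\psi(cx^\ell)=\sum_jG_j\chi^{-j}(c)$ for $c\ne0$. Counting solutions in $\ff_q^3$ and separating the term $s=0$, we find
\begin{align*}
1+(q-1)\Nt_a&=\frac1q\sum_{s,x,y,z\in\ff_q}\psi\bigl(sa^2x^\ell+say^\ell+sz^\ell\bigr)\\
&=q^2+\frac1q\sum_{i,j,k}G_iG_jG_k\,\chi^{-2i-j}(a)\sum_{s\ne0}\chi^{-i-j-k}(s).
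\end{align*}
The innermost sum is $q-1$ if $j=-i-k$ and $0$ otherwise. Now subtract $1$ and divide by $q-1$.
\end{proof}

\section{The Key Ingredient}\label{sec:key}

Let $P$ be the set of primes dividing $\ell$. For $a\in\ff_q^\times$, define
\begin{equation}\label{eq:w}
w(a)=\prod_{r\in P}\bigl(1-\chi(a)^{\ell/r}\bigr)=\sum_{S\subseteq P}(-1)^{|S|}\chi^{m_S}(a),
\qquad\text{where } m_S=\sum_{r\in S}\frac{\ell}{r}.
\end{equation}

\begin{lem}\label{lem:w}
\leavevmode
\begin{enumerate}
\item[(i)] If $w(a)\ne0$, then $\chi(a)=\chi(g)$ for some generator $g$ of $\ff_q^\times$.
\item[(ii)] If $S\neq\varnothing$, then $m_S\not\equiv0\pmod\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $a=h^t$ with $h$ a generator and $t\ge1$. Since $w(a)\ne0$, no $r\in P$ divides $t$. Let $e$ be the product of the primes that divide $q-1$ but not $t$. Each prime factor of $q-1$ divides exactly one of $t$ and $e\ell$. Hence $g=h^{t+e\ell}$ is a generator, and $\chi(g)=\chi(a)$.

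(ii) Take $r\in S$. The largest power of $r$ dividing $\ell$ divides every summand of $m_S$ except $\ell/r$, so it does not divide $m_S$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\begin{thm}\label{thm:main}
Let $\ell\mid q-1$, and put $W=2^{\omega(\ell)}$ and $B=W(\ell-3-\delta)+2$. If $q\ge B^2-2$, then Equation~\eqref{eq:main} has a solution in $\ff_q^2$ for some generator $g$ of $\ff_q^\times$.
\end{thm}

\begin{proof}
Multiply the formula of Lemma~\ref{lem:count} by \eqref{eq:w} and average over $a\in\ff_q^\times$. The mean of $w$ is $1$ by Lemma~\ref{lem:w}(ii). The mean of $\chi^{m_S+k-i}$ is $1$ if $i=k+m_S$ and $0$ otherwise. Hence
\begin{equation}\label{eq:identity}
\frac1{q-1}\sum_{a\in\ff_q^\times}w(a)\Nt_a
=q+1+\frac1q\sum_{S\subseteq P}\sum_k(-1)^{|S|}\,G_k\,G_{k+m_S}\,G_{-2k-m_S}.
\end{equation}

There are $W\ell$ pairs $(S,k)$. The product of the three $G$'s has absolute value $q^{3/2}$, except that it vanishes when
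\[
k=0,\qquad k=-m_S\qquad\text{or}\qquad 2k=-m_S\qquad\text{in }\zz/\ell\zz .
\]
The first two conditions hold for $W$ pairs each, and the third for $(1+\delta)W$ pairs. Indeed, for odd $\ell$ the third has one solution $k$ for each $S$. For even $\ell$ it has two solutions if $m_S$ is even and none otherwise. Since $\ell/2$ is the only summand that can be odd, $m_S$ is even for all $S$ if $4\mid\ell$, and for half of them if $4\nmid\ell$.

Any two of the three conditions force $k=m_S=0$ in $\zz/\ell\zz$, that is, $(S,k)=(\varnothing,0)$, and this pair satisfies all three. So the number of nonzero terms in the double sum is
\[
W\ell-(3+\delta)W+2=B .
\]

Thus \eqref{eq:identity} has absolute value at least $q+1-B\sqrt q$. This is positive, because $(q+1)^2>q(q+2)\ge qB^2$. Therefore $w(a)\Nt_a\ne0$ for some $a$. Lemmas~\ref{lem:w}(i) and~\ref{lem:count} give a generator $g$ with $\Nt_g=\Nt_a\ne0$, and Lemma~\ref{lem:affine} finishes the proof.
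\end{proof}

The proof of Theorem~\ref{thm:A} is now complete. If some terms of \eqref{eq:identity} cancel, its last paragraph applies with $B$ replaced by the number of terms that remain. We give two instances, writing $U_m=\sum_kG_kG_{k+m}G_{-2k-m}$.

\begin{cor}\label{cor:prime}
Let $\ell\ge5$ be a prime dividing $q-1$. If $q\ge(2\ell-8)^2-2$, then Equation~\eqref{eq:main} is solvable over $\ff_q$ for some generator $g$. For $\ell=5$ this covers every $q\equiv1\pmod5$.
\end{cor}

\begin{proof}
The double sum in \eqref{eq:identity} is $U_0-U_1$, with $B=2\ell-4$ nonzero terms. Let $3u=1$ in $\zz/\ell\zz$. The terms $k=u$ and $k=-u$ of $U_0$ are $G_u^2G_{-2u}$ and $G_{-u}^2G_{2u}$. They are nonzero, and they equal the terms $k=-2u$ and $k=-u$ of $U_1$. So $2\ell-8$ terms remain.
\end{proof}

\begin{cor}\label{cor:six}
If $q\equiv1\pmod6$ and $q>13$, then $g^2X^6+gY^6+1=0$ is solvable over $\ff_q$ for some generator $g$.
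\end{cor}

\begin{proof}
The double sum in \eqref{eq:identity} is $U_0-U_2-U_3+U_5$, where
\begin{align*}
U_0&=G_2^3+G_4^3+G_1^2G_4+G_2G_5^2, & U_3&=2(G_1^2G_4+G_2G_5^2),\\
U_2&=G_1G_2G_3+G_3G_4G_5, & U_5&=2(G_1G_2G_3+G_3G_4G_5).
\end{align*}
Six terms remain, which settles $q\ge34$. For $q=19$ and $q=31$, take $(g,X,Y)=(2,1,2)$ and $(3,2,4)$ respectively. For $q=25$, any generator satisfies a relation $\alpha g^2+\beta g+1=0$ with $\alpha,\beta\in\ff_5$, and every element of $\ff_5$ is a sixth power in $\ff_{25}$.
\end{proof}

The conclusions for $\ell=5$ and $\ell=6$ were obtained in \cite[Section~4]{HLS1}, where $3$ and $22$ fields respectively had to be checked one at a time.

\section{Application: Conflict-Avoiding Codes of Weight $3$}\label{sec:cac}

For completeness we deduce Corollary~\ref{cor:B}. The upper bound and the construction come from \cite{FLS} and \cite{MZS}, and we combine them as in \cite{HLS1}.

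\begin{proof}[Proof of Corollary~\ref{cor:B}]
Since $4\nmid o_p(2)$, we have $|H|=2n$ with $n$ odd. A coset $aH$ consists of the $n$ pairs $\pm2^ia$ with $0\le i<n$. Put $E=\ell_0(n-1)/2=(p-1-2\ell_0)/4$.

As $p>3$, the differences of a codeword form either two pairs $\pm a,\pm2a$ or three pairs. Suppose a code has $e$ codewords of the first kind and $f$ of the second. Each coset accommodates at most $(n-1)/2$ codewords of the first kind, so $e\le E$. Counting pairs gives $2e+3f\le\ell_0n=2E+\ell_0$. Adding these inequalities, we obtain $e+f\le E+\lfloor\ell_0/3\rfloor$.

We now construct a code of this size. If $\ell_0\le2$, start with the empty code. If $\ell_0\ge3$, Theorem~\ref{thm:A} gives a generator $g$ and $x,y\in\ff_p$ with $g^2x^{\ell_0}+gy^{\ell_0}+1=0$. The group $H$ consists of the nonzero $\ell_0$-th powers and contains $-1$ but neither $g$ nor $g^2$, so $xy\neq0$. Hence $b=gy^{\ell_0}$ lies in $gH$ and $1+b$ lies in $g^2H$. Start with the codewords
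\[
g^{3i}\{0,1,1+b\},\qquad 0\le i<\lfloor\ell_0/3\rfloor .
\]
Their differences lie in disjoint triples of cosets and use at most one pair from each coset.

In either case, every coset has a representative $a$ such that no pair of $aH$ other than $\pm a$ has been used. For each coset, add the codewords $2^{2j-1}a\{0,1,2\}$ with $1\le j\le(n-1)/2$. The result is a CAC with $E+\lfloor\ell_0/3\rfloor$ codewords.
\end{proof}

\begin{thebibliography}{KMSV20}

\bibitem[FLS14]{FLS}
H.-L. Fu, Y.-H. Lo and K. W. Shum, \emph{Optimal conflict-avoiding codes of odd length and weight three}, Des. Codes Cryptogr. \textbf{72} (2014), 289--309.

\bibitem[HLS23]{HLS1}
L.-C. Hsia, H.-C. Li and W.-L. Sun, \emph{Certain diagonal equations and conflict-avoiding codes of prime lengths}, Finite Fields Appl. \textbf{92} (2023). References are to the version arXiv:2302.00920.

\bibitem[HLS24]{HLS2}
L.-C. Hsia, H.-C. Li and W.-L. Sun, \emph{Conflict-avoiding codes of prime lengths and cyclotomic numbers}, IEEE Trans. Inform. Theory \textbf{70} (2024), 6834--6841.

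\bibitem[KMPS26]{KMPS}
C. G. Karthick Babu, P. Moree, S. K. Pasupulati and P. Sgobba, \emph{Conflict-avoiding codes and near-primitive roots}, arXiv:2610.05914.

\bibitem[KMSV20]{KMSV}
G. Kiss, R. D. Malikiosis, G. Somlai and M. Vizer, \emph{On the discrete Fuglede and Pompeiu problems}, Anal. PDE \textbf{13} (2020), 765--788; arXiv:1807.02844.

\bibitem[{\L}L22]{LL}
I. {\L}aba and I. Londner, \emph{Combinatorial and harmonic-analytic methods for integer tilings}, Forum Math. Pi \textbf{10} (2022), e8; arXiv:2106.14042.

\bibitem[MZS14]{MZS}
W. Ma, C. Zhao and D. Shen, \emph{New optimal constructions of conflict-avoiding codes of odd length and weight $3$}, Des. Codes Cryptogr. \textbf{73} (2014), 791--804.

\bibitem[Ste08]{Ste}
J. P. Steinberger, \emph{Minimal vanishing sums of roots of unity with large coefficients}, Proc. London Math. Soc. (3) \textbf{97} (2008), 689--717.

\bibitem[Wei49]{Weil}
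A. Weil, \emph{Numbers of solutions of equations in finite fields}, Bull. Amer. Math. Soc. \textbf{55} (1949), 497--508.

\end{thebibliography}

\end{document}
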